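# Pair quasi-condensation in one-dimensional Fermi systems: Two-body density matrix and breakdown of the particle-partition entanglement law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the ground state of the spin-balanced Fermi gas with contact attraction on a ring, at arbitrary coupling. The squared amplitude for removing an on-site pair from $N$ particles is shown to be of exact order $N^{-1/K}$, where $1<K<2$ is the Luttinger parameter of the Bethe ansatz. The peak of the pair-momentum distribution and, up to a logarithm, the largest eigenvalue of the two-body density matrix therefore grow at least as $N^{1-1/K}$. As a consequence, the law $S_\alpha(n)=\ln\binom Nn+O(1)$ for the particle-partition entanglement entropy fails for every $n\ge2$ once $\alpha>2K/(K-1)$. It holds for $n=1$ and for $1\le\alpha\le2$. The derivation uses no effective field theory and no small parameter.

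## I. Introduction

Experiments with ultracold atoms can now assemble a one-dimensional Fermi sea particle by particle [1]. The underlying Gaudin-Yang model is solvable by the Bethe ansatz [2,3], but its density matrices are much harder to obtain than its energies.

Rammelmüller, Porter, Braun and Drut [4] computed these matrices by lattice Monte Carlo for small attractive systems. They saw a zero-momentum peak develop in the pair-momentum distribution. They also found that the one-particle Rényi entropies follow the law

$$S_\alpha(n)=\ln\binom Nn+\lambda_n^{(\alpha)}+O(N^{-\delta}),\tag{1}$$

proposed for the entanglement of $n\ll N$ fermions with the rest [5]. For spinless fermions, Eq. (1) is supported by bosonization at $n=1$ and by numerical work at larger $n$, where its form was reported to be robust under changes of $\alpha$ [6,7]. The lower bound $S_\alpha(n)\ge\ln\binom Nn-C_n$ holds for all fermionic states when $\alpha\le2$ [8].

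Pairing is the natural threat to Eq. (1). An eigenvalue of order $N$ in the two-body density matrix, as in the fermionic Tonks-Girardeau gas [9], is incompatible with it at large $\alpha$. Only algebraic order is expected in the Gaudin-Yang gas: field theory predicts pair correlations that decay as $x^{-1/K}$ [10,11], and similar predictions exist for spinless fermions [12]. To our knowledge, this exponent has not been derived from the Hamiltonian.

In this work we derive it for the pair amplitude, at every attractive coupling, and determine what it implies for Eq. (1). Our starting point is the scalar-product formula of Hutsalyuk *et al.* [13]. Its large-volume analysis follows the strategy developed for the Lieb-Liniger gas [14], although here the roots are complex and the prefactor must be shown not to vanish. An on-site pair is not a normalizable state, so a further step is needed to reach the spectrum of the density matrix. For this we use Lieb's spin-reflection positivity [15].

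## II. Model and Scales

We take $M$ fermions of each spin, $N=2M$, on a ring of length $L$ with periodic boundary conditions:

$$\hat H=-\frac12\sum_i\partial_i^2-g\sum_{i<j}\delta(x_i-x_j),\qquad \gamma=\frac{gL}{N}>0 .$$

We set $g=1$ and let $N\to\infty$ at fixed $\gamma$. Positive constants $c,C$ may depend on $\gamma$, $n$ and $\alpha$, but not on $N$. We write $A\asymp A'$ if $c\le A/A'\le C$ for large $N$.

The ground state is $\Psi_M$, with energy $E_M$. The state $\Psi_{M-1}$ lives on the same ring. With $\hat P(x)=\hat\psi_\uparrow(x)\hat\psi_\downarrow(x)$, the zero-momentum value of the pair-momentum distribution is

$$n_0^{\rm pair}=\frac1L\iint\langle\hat P^\dagger(x)\hat P(x')\rangle\,dx\,dx' .$$

The $n$-particle density matrix $\rho_n$ includes both spins and has unit trace, and $S_\alpha(n)=(1-\alpha)^{-1}\ln{\rm tr}\rho_n^\alpha$. For $n=1$ this exceeds the single-species entropy of Ref. [4] by $\ln2$.

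Let $Z$ and $B$ solve Gaudin's equations

$$Z(x)+\int_{-B}^B\mathcal K(x-y)Z(y)\,dy=1,\qquad \frac1\pi\int_{-B}^BZ=\varrho\equiv\frac ML,\tag{2}$$

where $\mathcal K(x)=1/[\pi(1+x^2)]$, and define

$$K=2Z(B)^2 .$$

This is the usual Luttinger parameter, the ratio $v_{\rm F}/v_{\rm s}$ of the Fermi and sound velocities [3]. Appendix A shows that $1<K<2$.

We take one fact about the spectrum from the literature without reproving it. At fixed $M$ and $L$ and for sufficiently large $g$, the ground state is the Bethe state of $M$ bound pairs that tends to the Tonks-Girardeau gas of dimers [2,16]. The algebraic results that we use are stated in Appendix B.

## III. Results

### A. Ground state

Regard a wave function as the kernel of an operator $W$ on the space of $M$ spinless fermions, with one index for each spin. Let $T$, $\hat n(x)$ and $\psi(x)$ be the kinetic energy, density and field on that space. Expanding in the attraction gives

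$$e^{-\hat H}W=\int d\omega\,U_\omega WU_\omega^\dagger,\qquad U_\omega=e^{-\tau_1T}\hat n(x_1)e^{-(\tau_2-\tau_1)T}\cdots\hat n(x_r)e^{-(1-\tau_r)T}.\tag{3}$$

Here $\int d\omega$ sums over $r\ge0$ and integrates over the vertices $(x_i,\tau_i)$, with $0<\tau_1<\dots<\tau_r<1$.

Lieb's argument [15] now shows that the ground state is unique and that $W\ge0$. For nonzero $W_1,W_2\ge0$ we have $\langle W_1,e^{-\hat H}W_2\rangle>0$. Otherwise there would be nonzero vectors with $\langle a|U_\omega|b\rangle=0$ for all $\omega$. Letting all vertex times tend to $1/2$ would make $(e^{-T/2}a)^*(e^{-T/2}b)$ orthogonal to all symmetric functions, which is impossible for nonzero analytic factors. Comparing a Hermitian ground state $W_+-W_-$ with $W_++W_-$ then shows that it is semidefinite. Two such states cannot be orthogonal, which gives uniqueness. In particular, $\Psi_M$ is real and invariant under translations and reflection.

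We write the Bethe momenta and spin rapidities as $v=ik$ and $u=i\Lambda+\frac12$. With $Y(z)=\prod_{a=1}^N(z-v_a)$ and $Q(z)=\prod_{j=1}^M(z-u_j)$, the Bethe equations read

$$e^{Lv_a}=\frac{Q(v_a+1)}{Q(v_a)},\qquad \frac{Y(u_j-1)}{Y(u_j)}=-\frac{Q(u_j-1)}{Q(u_j+1)}.\tag{4}$$

Appendix A shows that the ground-state roots are

$$v_j^+=u_j+\epsilon_j,\qquad v_j^-=u_j-1-\epsilon_j^*,\qquad u_j=i\lambda_j+\tfrac12+O(e^{-cL}),$$

with $0<|\epsilon_j|\le e^{-cL}$. The real numbers $\lambda_j$ solve

$$\xi_M(\lambda_j)=j-\frac{M+1}2,\qquad \xi_M(x)=\frac{Lx}\pi-\frac1\pi\sum_k\arctan(x-\lambda_k).\tag{5}$$

The Jacobian of these equations is $J_{jk}=\delta_{jk}\xi_M'(\lambda_j)+\mathcal K(\lambda_j-\lambda_k)$. It satisfies $\det J\asymp\prod_j\xi'_M(\lambda_j)$. Moreover $\xi_M'\asymp L$, and the derivatives of $\xi_M/L$ are bounded.

Quantities belonging to $\Psi_{M-1}$ carry a tilde, and we write $\mu_l$ for $\tilde\lambda_l$. Define $s_l=\frac12+\xi_M(\mu_l)-\xi_{M-1}(\mu_l)$, so that $\xi_M(\mu_l)=l+s_l-(M+1)/2$. Appendix A gives

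$$\frac14<s_l<\frac34,\qquad |s_l-s_m|\le\frac{C|l-m|}M,\qquad s_1,\ 1-s_{M-1}=\frac1{\sqrt{2K}}+O(L^{-1}).\tag{6}$$

The roots therefore interlace, $\lambda_l<\mu_l<\lambda_{l+1}$, with gaps $\asymp1/L$. Let $\nu$ be the measure with mass $+1$ at each $\lambda_j$ and $-1$ at each $\mu_l$. Its cumulative function takes only the values 0 and 1. Integration by parts shows that smooth functions have bounded integrals against $\nu$ and $\nu\otimes\nu$. In particular $|E_M-E_{M-1}|\le C$.

### B. Pair-correlation function

Our first result is that the pair amplitude $F=|\langle\Psi_{M-1}|\hat P(0)|\Psi_M\rangle|$ obeys

$$\boxed{F^2\asymp N^{-1/K},\qquad n_0^{\rm pair}\ge cN^{1-1/K}}\tag{7}$$

for every $\gamma>0$. The second relation follows from the first, because projecting onto $\Psi_{M-1}$ gives $n_0^{\rm pair}\ge LF^2$.

Let $\Delta$ denote the Vandermonde product, and put

$$t(z)=\frac1{z(z+1)},\qquad\Omega(z)=Q(z+1)\tilde Q(z)-Q(z)\tilde Q(z+1).$$

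Appendix B obtains from Ref. [13] the exact relation $F^2=|\mathcal F|^2/|\mathcal N_M\mathcal N_{M-1}|$, where

$$\mathcal F=\frac{\det\mathcal S}{\Delta(u)\Delta(\tilde u)}\prod_j\frac{Q(u_j+1)}{Y(u_j)}\prod_a\frac{\Omega(\tilde v_a)}{Y(\tilde v_a)\tilde Q(\tilde v_a)},\qquad
\mathcal N_M=\frac{\prod_jQ(u_j+1)}{\Delta(u)^2\Delta(v)^2}\det\mathcal G .\tag{8}$$

Here $\mathcal G$ is the Jacobian of the logarithms of Eqs. (4). The $M\times M$ matrix $\mathcal S$ has last row $\mathcal S_{Mj}=1$, and its other rows are

$$\begin{aligned}\mathcal S_{lj}={}&\frac{Y(u_j)}{Q(u_j+1)}\left[\frac{\tilde Q(u_j+1)}{\tilde Y(u_j)}t(u_j-\tilde u_l)-\frac{\tilde Q(u_j-1)}{\tilde Y(u_j-1)}t(\tilde u_l-u_j)\right]\\&+\sum_a\frac{Y(\tilde v_a)\tilde Q(\tilde v_a)\tilde Q(\tilde v_a+1)}{\tilde Y'(\tilde v_a)\Omega(\tilde v_a)}\,t(\tilde v_a-\tilde u_l)\,t(\tilde v_a-u_j).\end{aligned}\tag{9}$$

For $M=1$ this gives $F^2=(1+2\epsilon)^2/\{2L[1+L\epsilon(1+\epsilon)]\}$, which is the elementary two-body result.

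**Removing the deviations.** At $\epsilon=0$ one has $Y(z)=Q(z)Q(z+1)$, and likewise for $\tilde Y$. The first line of Eq. (9) carries a factor $\epsilon_j$. Every term of the sum outside the $l$th pair carries a factor $\tilde\epsilon$. The coefficients of these terms are bounded by powers of $L$, since ratios such as $Q'(u_j)/\tilde Q(u_j)$ telescope by interlacing. Up to $O(e^{-cL})$, the entries are therefore

$$\mathcal S^0_{lj}=-V(\tilde u_l+1)\,t(\tilde u_l-u_j)-V(\tilde u_l-1)\,t(u_j-\tilde u_l),\qquad V=Q/\tilde Q,$$

evaluated at $u_j=i\lambda_j+\frac12$ and $\tilde u_l=i\mu_l+\frac12$. We have

$$V(z)=z+{\rm const}+\sum_l\frac{w_l}{z-\tilde u_l},\qquad w_l=-\frac{\prod_j(\mu_l-\lambda_j)}{\prod_{m\ne l}(\mu_l-\mu_m)}>0,$$

where positivity again follows from interlacing.

**Evaluating the determinant.** For $G(z)=\sum_jc_j/(z-u_j)$ and $l<M$, partial fractions give

$$\sum_j\mathcal S^0_{lj}c_j=V(\tilde u_l+1)[G(\tilde u_l+1)-G(\tilde u_l)]-V(\tilde u_l-1)[G(\tilde u_l-1)-G(\tilde u_l)].$$

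For $G=1/V$, the image of $(c_j)$ under $\mathcal S^0$ is $(0,\dots,0,1)$. For $G=1/[(z-\tilde u_m)V]$, the image has last entry zero and other entries $-2A_{lm}/w_l$, where

$$A_{lm}=\delta_{lm}d_l-\frac{w_l}{1+(\mu_l-\mu_m)^2},\qquad d_l=1+\sum_m\frac{w_m}{1+(\mu_l-\mu_m)^2}.$$

These $M$ coefficient vectors form a Cauchy matrix whose determinant has modulus $\Delta(\mu)/\Delta(\lambda)$. Hence

$$|\det\mathcal S^0|=2^{M-1}\mathcal C\det A,\qquad\mathcal C=\frac{\Delta(\lambda)\Delta(\mu)}{\prod_{j,l}|\lambda_j-\mu_l|}.$$

The partial fractions of $V$ and the definition of $\xi_M$ imply

$$d_l={\rm Re}\,V(\tilde u_l+1)=|V(\tilde u_l+1)|\sin\pi s_l\le C,$$

and thus $\sum_lw_l\le C$. Write $A=(1-\Pi)\,{\rm diag}(d_l)$. The matrix $\Pi$ has positive entries, column sums $1-1/d_m\le1-c$, and bounded trace. It is similar to a positive semidefinite matrix, because $1/(1+x^2)$ is a positive definite kernel. Therefore

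$$\det(1-\Pi)\asymp1 .$$

The same factorization bounds $(\mathcal S^0)^{-1}$ by a power of $L$. Thus $\det\mathcal S\simeq\det\mathcal S^0$, where $\simeq$ denotes a relative error $O(e^{-cL})$.

Let $h=\prod_{j<k}[1+(\lambda_j-\lambda_k)^2]$, let $\tilde h$ be its analog for the $\mu_l$, and let $h_\times=\prod_{j,l}[1+(\lambda_j-\mu_l)^2]$. Equations (8) and (A3) give

$$|\mathcal F|\simeq\frac{\tilde h\,|\det\mathcal S^0|}{h_\times\Delta(\lambda)^3\Delta(\mu)^3\prod|\epsilon_j|\prod|\tilde\epsilon_l|},\qquad|\mathcal N_M|\simeq\frac{(2\pi)^M\det J}{h\,\Delta(\lambda)^6\prod|\epsilon_j|^2}.$$

The deviations cancel in $F^2$. Using $\prod_l|V(\tilde u_l+1)|^2=h_\times/\tilde h^2$, we find

$$F^2\simeq\frac{h\tilde h}{h_\times}\,\frac{\det(1-\Pi)^2}{2\pi\det J\det\tilde J}\;\mathcal C^2\prod_l\frac{\sin^2\pi s_l}{\pi^2}.\tag{10}$$

For $M=2$ and $L\to\infty$ this tends to $8/(\pi^2L)$, the value for hard-core dimers.

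**Extracting the power of $N$.** The logarithm of $h\tilde h/h_\times$ is $\frac12\iint\ln[1+(x-y)^2]\,d\nu\,d\nu$, which is bounded. In $\mathcal C$ we replace each root $x$ by $\xi_M(x)$ and call the result $\mathcal C_\xi$. The function $\ln\{[\xi_M(x)-\xi_M(y)]/[L(x-y)]\}$ has bounded derivatives, and $\nu$ has total mass one. Consequently

$$\mathcal C^2\asymp L^{-1}\mathcal C_\xi^2\prod_j\xi_M'(\lambda_j)\prod_l\xi_M'(\mu_l).$$

Since $\xi'_M-\xi'_{M-1}=O(1)$, the last two products cancel $\det J\det\tilde J$ up to constants. We are left with $F^2\asymp\mathcal D^2/L$, where

$$\mathcal D=\mathcal C_\xi\prod_l\frac{\sin\pi s_l}\pi=\Gamma(M)\prod_{l<m}\Big(1+\frac{s_m-s_l}{m-l}\Big)\prod_{l=1}^{M-1}\frac{\Gamma(l)\,\Gamma(M-l)}{\Gamma(l+s_l)\,\Gamma(M-l+1-s_l)}.$$

By Eq. (6), the logarithm of the double product is

$$\sum_ls_l\Big[\ln\frac l{M-l}-\frac1{2l}+\frac1{2(M-l)}\Big]+O(1).$$

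Now insert $\ln[\Gamma(l+s)/\Gamma(l)]=s\ln l-s(1-s)/(2l)+O(l^{-2})$. All logarithms cancel against each other and against $\ln\Gamma(M)$, leaving

$$2\ln\mathcal D=\sum_l\Big[\frac{1-(1-s_l)^2}{M-l}-\frac{s_l^2}l\Big]+O(1)=\big[1-s_1^2-(1-s_{M-1})^2\big]\ln M+O(1).$$

By Eq. (6), the last bracket is $1-1/K+O(1/L)$. This proves Eq. (7).

### C. Two-body density matrix

Let $W,\tilde W\ge0$ represent $\Psi_M$ and $\Psi_{M-1}$. Up to an overall sign, the pair wave function $\langle\Psi_{M-1}|\hat\psi_\uparrow(r)\hat\psi_\downarrow(0)|\Psi_M\rangle$ equals

$$\phi(r)={\rm tr}[\tilde W\psi(r)W\psi^\dagger(0)],\qquad\phi(0)=F .$$

We show that it varies little relative to its own small size:

$$|\phi(r)-F|\le CF\sqrt{|r|\ln L},\qquad|r|\le1.\tag{11}$$

For families of operators labeled by the histories of Eq. (3), define

$$(A,A')=e^{E_M}\int d\omega\,{\rm tr}[\tilde WA_\omega WA_\omega'^\dagger].$$

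This form is positive semidefinite, and $\phi(r)=(\psi(r)U,\psi(0)U)$. Let $p_\tau$ be the heat kernel of $\frac12\partial^2$ on the ring. Commuting $\psi(r)$ through $U_\omega$ produces one free term and one term for each vertex. Summing over the choice of vertex gives

$$\phi(r)=\int dy\,p_1(r-y)\,(U\psi(y),\psi(0)U)+\int_0^1\!d\tau\!\int dy\,p_\tau(r-y)\,\big(U^{\psi(y,\tau)},\psi(0)U^{\hat n(y,\tau)}\big),\tag{12}$$

where a superscript denotes an extra insertion in the history.

The squared norms of $\psi(0)U$, $U\psi(y)$ and $U^{\psi(y,\tau)}$ are $F$, $e^{E_M-E_{M-1}}F$ and $e^{\tau(E_M-E_{M-1})}F$. The remaining squared norm,

$$m(y,\tau)=\|\psi(0)U^{\hat n(y,\tau)}\|^2,$$

is the density of vertices under the positive measure

$$d\sigma=e^{E_M}{\rm tr}[\tilde W\psi(0)U_\omega WU_\omega^\dagger\psi^\dagger(0)]\,d\omega,$$

whose total mass is $F$.

Let $\chi$ be the periodization of $e^{-\sqrt{1+x^2}}$. The heat kernel satisfies

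$$\int_0^1d\tau\int dy\,\frac{|p_\tau(r-y)-p_\tau(y)|^2}{\chi(y)}\le C|r| .$$

Subtracting Eq. (12) at $r=0$ and applying the Cauchy-Schwarz inequality twice gives

$$|\phi(r)-F|\le CF|r|+C\Big(F|r|\iint\chi\,m\Big)^{1/2}.\tag{13}$$

It remains to bound the number of vertices near the removed pair. Let $\bar\sigma$ be the average of $\sigma$ over positions $z\in[0,1]$ of that pair, and put $X=\sum_i\chi(x_i)$. Translation invariance gives $\iint\chi m\le C\int X\,d\bar\sigma$.

Weighting a history by $e^X$ changes the coupling from 1 to $e^{\chi(x)}$. The resulting Hamiltonian obeys $\hat H_\chi\ge E_M-C$ and $\int\hat P^\dagger\hat P\le C(\hat H_\chi+CL)$, as shown in Appendix C. Therefore

$$\int e^Xd\bar\sigma\le\Big\|\int_0^1dz\,\hat P(z)\,e^{E_M-\hat H_\chi}\Psi_M\Big\|\le C\sqrt L .$$

Jensen's inequality and Eq. (7) yield

$$\int X\,d\bar\sigma\le F\ln(C\sqrt L/F)\le CF\ln L .$$

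Together with Eq. (13), this proves Eq. (11).

In particular, ${\rm Re}\,\phi(r)\ge F/2$ for $|r|\le r_0=c/\ln L$. Take a smooth bump $f\ge0$ of width $r_0$ with $L\int f^2=1$, and set

$$\hat B=\iint f(x-y)\hat\psi_\uparrow(x)\hat\psi_\downarrow(y)\,dx\,dy .$$

The two-particle state $\varphi=\hat B^\dagger|0\rangle$ is normalized. Projecting $\hat B\Psi_M$ onto $\Psi_{M-1}$ gives

$$\boxed{\binom N2\langle\varphi|\rho_2|\varphi\rangle=\|\hat B\Psi_M\|^2\ge cLr_0F^2\ge\frac{c\,N^{1-1/K}}{\ln N}.}\tag{14}$$

The largest eigenvalue of $\binom N2\rho_2$, which equals one for any Slater determinant, thus diverges at every attractive coupling.

### D. Particle-partition entanglement

We first record where Eq. (1) holds up to bounded terms:

$$S_\alpha(n)=\ln\binom Nn+O(1)\quad\text{if } n=1,\ \alpha\ge1,\quad\text{or if } n \text{ is fixed and } 1\le\alpha\le2.\tag{15}$$

The lower bounds follow from $\rho_1\le1/N$ and from Visconti's inequality ${\rm tr}\rho_n^2\le C_nN^{-n}$ [8]. For the upper bound, the kinetic energy is $O(N)$ by Appendix C. The Gibbs inequality then gives $S_1(1)\le{\rm tr}(\rho_1k^2)+\ln{\rm tr}\,e^{-k^2}\le\ln N+C$. Finally, $S_\alpha(n)\le S_1(n)\le nS_1(1)$.

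In contrast, for every fixed $n\ge2$ and $\alpha>1$,

$$\boxed{S_\alpha(n)-\ln\binom Nn\le-\frac{\alpha(1-1/K)-2}{\alpha-1}\,\ln N+O(\ln\ln N).}\tag{16}$$

For $n=2$ this follows from Eq. (14), since ${\rm tr}\rho_2^\alpha\ge\langle\varphi|\rho_2|\varphi\rangle^\alpha$.

For $n>2$, consider the normalized state $\Xi\propto\hat B\Psi_M$. Its energy exceeds $E_M$ by at most $\|[\hat H,\hat B]\Psi_M\|/\|\hat B\Psi_M\|$. The kinetic part of the commutator replaces $f$ by $f''$ and has norm at most $CN/r_0^2$. The interaction part consists of $f(0)\int\hat P$ and two terms of the form $\iint f(x-y)\hat\psi_\sigma^\dagger(x)\hat\psi_\sigma(y)\hat P(x)$. Applied to $\Psi_M$, each has norm at most $CN$, because

$$\int\langle\hat P^\dagger\hat P\rangle\le CN,\qquad\Big\|\int\hat\psi_\sigma^\dagger(x)\,\Xi_x\,dx\Big\|^2\le N\int\|\Xi_x\|^2dx$$

for any $(N-3)$-particle vectors $\Xi_x$. By Eq. (14), the energy of $\Xi$ is $O(N)$. By Appendix C, so is its kinetic energy.

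Let $\Pi_0$ project one particle onto $|k|\le k_0$. For a large but $N$-independent $k_0$, Chebyshev's inequality gives $\|\Pi_0^{\otimes(n-2)}\Xi\|^2\ge1/2$. The projector $|\varphi\rangle\langle\varphi|\otimes\Pi_0^{\otimes(n-2)}$ then has rank at most $CN^{n-2}$ and weight at least $cN^{-1-1/K}/\ln N$ in $\rho_n$. Hölder's inequality gives ${\rm tr}\rho_n^\alpha\ge({\rm weight})^\alpha/({\rm rank})^{\alpha-1}$, which proves Eq. (16).

Equation (1) therefore fails, already in the coefficient of $\ln N$, whenever $n\ge2$ and

$$\alpha>\alpha_c=\frac{2K}{K-1}=\frac{2v_{\rm F}}{v_{\rm F}-v_{\rm s}}.$$

The index $\alpha_c$ is finite for all $\gamma>0$. The known expansions of the sound velocity [4,16] give $\alpha_c\approx2\pi^2/\gamma$ at weak coupling and $\alpha_c\approx4+4/\gamma$ at strong coupling.

## IV. Conclusions

The pair-momentum peak seen in small systems [4] grows without bound at every attractive coupling. The pair amplitude has exactly the exponent predicted by field theory. The logarithmic entanglement law found there for one particle holds, up to bounded terms, for arbitrarily large $N$. Its proposed extension to larger partitions fails at high Rényi index, where the sound velocity enters the bound on the leading term. A $K$-dependent leading term was previously found for bosons [17].

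We have not proved matching upper bounds on $n_0^{\rm pair}$ or on the largest eigenvalue of $\rho_2$. Equations (15) and (16) therefore place the onset of the breakdown between $\alpha=2$ and $\alpha=\alpha_c$. We expect it to lie at $\alpha_c$ for $n=2$. We have also not proved that the bounded term in Eq. (15) converges.

## Appendix A: Systematics of the Bethe roots

**Integral equation.** Let $\mathcal R_0$ have Fourier transform $1/(1+e^{|p|})$. It is the convolution of a Lorentzian with a hyperbolic secant, so it is positive, and its integral is $1/2$. Equation (2), read for all real $x$, is equivalent to

$$Z=\tfrac12+\mathcal R_0*(Z\,1_{|x|>B}).\tag{A1}$$

Iteration gives $1/2<Z<1$. The same argument shows that the resolvent $\mathcal R(x,y)$, which solves Eq. (2) with right-hand side $\mathcal K(x-y)$, is positive. Differentiating Eq. (2) and using the symmetry of $\mathcal R$ gives

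$$\partial_BZ=-Z(B)[\mathcal R(x,B)+\mathcal R(x,-B)],\qquad\partial_xZ=Z(B)[\mathcal R(x,B)-\mathcal R(x,-B)],$$

together with $\int_{-B}^B\mathcal R(x,B)\,dx=1-Z(B)$. It follows that

$$\frac{dZ(B)}{dB}=-2Z(B)\mathcal R(B,-B)<0,\qquad \pi\frac{d\varrho}{dB}=K.$$

Since $\pi\varrho>B$ for all $B$, the strictly decreasing function $K(B)$ never reaches 1. Thus $1<K<2$.

**Real roots.** Put $\xi_\infty(x)=\pi^{-1}\int_0^xZ$. By the midpoint rule, the points defined by $L\xi_\infty(\lambda_j)=j-(M+1)/2$ solve Eq. (5) up to $O(1/L)$.

At these points, $J$ is a diagonal matrix of size $\asymp L$ plus a positive semidefinite matrix with bounded entries. Hence $\det J\asymp\prod\xi_M'(\lambda_j)$ and $\|J^{-1}\|_2\le C/L$. Solving $Jx=y$ for its diagonal part gives the same bound in the maximum norm. Newton's iteration then yields a solution within $O(L^{-2})$, and $\xi_M=L\xi_\infty+O(1/L)$ together with its derivatives. Consequently, for $|x|\le B$,

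$$\xi_M(x)-\xi_{M-1}(x)=\partial_\varrho\xi_\infty(x)+O(L^{-1})=-\frac1{2Z(B)}\int_{-x}^x\mathcal R(y,B)\,dy+O(L^{-1}).$$

The main term is odd and decreasing. At $x=B$ it equals $\frac12-1/\sqrt{2K}>-\frac14$. This proves Eq. (6).

**Deviations.** For real $\Lambda_j$, the equations for $v_j^+$ and $v_j^-$ are complex conjugates of each other. They read

$$\epsilon_j=e^{-Lv_j^+}(1+\epsilon_j)\prod_{k\ne j}\frac{u_j-u_k+1+\epsilon_j}{u_j-u_k+\epsilon_j}.\tag{A2}$$

Near $(\Lambda,\epsilon)=(\lambda,0)$, the right-hand side has modulus $e^{-L\Theta(\lambda_j)+o(L)}$, with

$$\Theta(x)=\frac12-\frac1{2\pi}\int_{-B}^B\ln\Big[1+\frac1{(x-y)^2}\Big]Z(y)\,dy=\frac1\pi\int_{|y|>B}\ln\coth\frac{\pi|x-y|}2\,Z(y)\,dy>0.$$

The second form follows from Eq. (A1), since the Fourier transform of its kernel is $\tanh(p/2)/p$.

The spin equations say that $\epsilon_j/\epsilon_j^*=1+O(L^2\max|\epsilon|)$. Inserting the phase of Eq. (A2) turns them into Eq. (5) for $\Lambda_j$, with a smooth real correction that vanishes at $\epsilon=0$. The derivatives of this correction are bounded by powers of $L$, while the right-hand side of Eq. (A2) and its derivatives are exponentially small. The contraction principle therefore gives the solution stated in Sec. III A.

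To evaluate $\det\mathcal G$, use $u_j$ and the two deviations of each pair as independent variables. The logarithmic equations for $v_j^\pm$ contain $\pm\ln$ of the corresponding deviation. Their sum, minus the $j$th spin equation, is regular. At $\epsilon=0$ it equals $2\pi i\,\xi_M(\lambda_j)$ up to a constant. After each deviation column is multiplied by that deviation, the matrix is block triangular up to $O(e^{-cL})$. Thus

$$|\det\mathcal G|\simeq\frac{(2\pi)^M\det J}{\prod_j|\epsilon_j|^2}.\tag{A3}$$

In particular, the Bethe vector is nonzero.

Finally, restore $g$ and fix the density. The kernel and its derivatives are then uniformly bounded for $g\ge g_0$, and the deviations are $O(e^{-cgL})$. For large $M$, the solution is therefore continuous on $g_0\le g<\infty$. It is the ground state at large $g$ by Sec. II. The ground state is never degenerate, so the solution remains the ground state on the whole interval.

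## Appendix B: Determinant for the pair amplitude

For $0<z_1<\dots<z_N<L$, with down spins in the slots $n_1<\dots<n_M$, the Bethe wave function is

$$\Phi=\sum_{\pi,\pi'}\frac{\prod_ae^{v_{\pi a}z_a}}{\prod_{a<b}(v_{\pi a}-v_{\pi b})}\prod_{j<k}\frac{u_{\pi'k}-u_{\pi'j}+1}{u_{\pi'k}-u_{\pi'j}}\prod_j\Bigg[\frac1{v_{\pi n_j}-u_{\pi'j}+1}\prod_{a>n_j}\frac{v_{\pi a}-u_{\pi'j}}{v_{\pi a}-u_{\pi'j}+1}\Bigg],\tag{B1}$$

where $\pi$ and $\pi'$ permute the $v$'s and the $u$'s. The dual function is its mirror image under $z\to L-z$.

These are the $\mathfrak{gl}(2|1)$ Bethe vectors with vacuum ratios $r_1=1$ and $r_3(v)=e^{Lv}$. To see this, use the standard scaling limit [18]. Take a chain of spacing $\ell$ whose sites are empty, up or down. Each site has $r_3=(v-\zeta+1)/(v-\zeta)$, with $\zeta=\frac12\pm i\ell^{-1/2}$ alternately. The single-site amplitudes are $1/(v-\zeta)$ for an up spin and $1/[(v-\zeta)(v-u+1)]$ for a down spin. Iterating the composite-model formulas, Theorems 3.1 and 3.2 of Ref. [19], gives Eq. (B1) and its mirror image as $\ell\to0$. The scalar product becomes a Riemann sum for their overlap $S$, up to a sign.

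We use two results of Ref. [13]. The first is the norm formula of its Sec. 3.3, which gives $\mathcal N_M$ in Eq. (8) up to a phase. The second is its Proposition 3.1, in the following special case. Let $(u,v)$ solve Eqs. (4), and let the dual roots $(\hat u,\hat v)$ solve only the second set of Eqs. (4). Then

$$S=\pm\frac{\det\mathcal A}{\Delta(u\cup\hat v)\Delta(\hat u)\Delta(\hat v)} .$$

The columns of $\mathcal A$ are labeled by $x\in u\cup\hat v$, and its two groups of rows are

$$\mathcal A_{lx}=\hat Q(x+1)\,t(x-\hat u_l)-\frac{\hat Q(x-1)\hat Y(x)}{\hat Y(x-1)}\,t(\hat u_l-x),$$

$$\mathcal A_{ax}=\frac{\hat Y(x)}{Y(x)}\big[Q(x+1)-e^{Lx}Q(x)\big]\Big(\frac1{x-\hat v_a}+\frac{\kappa_a}{\hat v_a-x+1}\Big),\qquad\kappa_a=\frac{e^{L\hat v_a}\hat Q(\hat v_a)}{\hat Q(\hat v_a+1)}.$$

The block with rows $a$ and columns $\hat v$ is diagonal. Taking its Schur complement shows that $S$ is given, up to a sign, by the expression for $\mathcal F$ with these replacements:

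- Hats replace tildes, and all $M$ rows have the form (9).
- The second term of $\Omega(\hat v_a)$ is multiplied by $\kappa_a$.
- The factor $t(\hat v_a-u_j)$ becomes $(\hat v_a-u_j)^{-1}-\kappa_a(\hat v_a-u_j+1)^{-1}$.

Now choose $\hat v=\tilde v\cup\{q_1,q_2\}$ with $q_1=-R$ and $q_2=-3R$, and let $R\to\infty$. The spin equations have a solution consisting of roots that tend to $\tilde u$ and one root $u_*\sim-2R$. This follows from the implicit function theorem. The spin Jacobian of $\Psi_{M-1}$ is dominated by its diagonal entries, which have modulus approximately $2/|\tilde\epsilon_l|$. The equation for $u_*$ tends to $(q_1-u_*)^{-1}+(q_2-u_*)^{-1}=0$. In this limit $\kappa_a\to1$ for the old roots and $\kappa_a\to0$ for the two new ones.

To leading order, each of the first $M-1$ rows is $-u_*/(q_1q_2)$ times Eq. (9). In the last row the two new terms of the sum dominate and give the constant $-1/[(q_1-u_*)(q_2-u_*)]$. The prefactor supplies $u_*^{1-M}(q_1q_2)^{-M}$. Hence

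$$|S|\sim\frac{|q_1q_2|^{1-N}}{|(q_1-u_*)(q_2-u_*)|}\,|\mathcal F| .\tag{B2}$$

We can also evaluate this limit directly from Eq. (B1). The two new particles lie within $O(1/R)$ of the end of the interval. Their integrals give $1/(q_1q_2)$, and the Vandermonde factors give $(q_1q_2)^{2-N}/(q_1-q_2)$.

At leading order, the old spin roots stay on the old particles. If $u_*$ also sits on an old particle, both new spins are up, and $\Psi_M$ vanishes when they coincide. The remaining terms have opposite spins and give $(q_1-u_*)^{-1}-(q_2-u_*)^{-1}$. The result is the prefactor of Eq. (B2) times the unnormalized matrix element of $\hat P(0)$.

That matrix element therefore has modulus $|\mathcal F|$. Both ground states are real up to a constant and reflection symmetric, so dividing by their norms gives Eq. (8).

## Appendix C: Local energy bounds

Let $e_{\rm kin}(x)$, $n_1(x)$ and $n_2(x)=\langle\hat P^\dagger(x)\hat P(x)\rangle$ be the kinetic, particle and pair densities of any state. For an interval $I$ of length between 1 and 2, and any $\varepsilon>0$,

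$$\int_I(n_1+n_2)\le\varepsilon\int_Ie_{\rm kin}+C_\varepsilon.\tag{C1}$$

To prove this, note that $\delta(\cdot-x)+\frac12\varepsilon'\partial^2$ on $I$, with Neumann conditions, has only one positive eigenvalue, which is at most $C(1+1/\varepsilon')$. The Pauli principle then gives

$$\hat n_\downarrow(x)\le\varepsilon'T_{I\downarrow}+C(1+1/\varepsilon'),$$

where $T_{I\sigma}$ is the kinetic energy in $I$. Sum this over the $N_{I\uparrow}$ up particles in $I$, with $\varepsilon'=\varepsilon/(2N_{I\uparrow})$. The remaining terms are at most quadratic in the particle numbers and are absorbed by $T_{I\sigma}\ge cN_{I\sigma}^3-C$.

Summing Eq. (C1) over the ring bounds both $\int e_{\rm kin}$ and $\int n_2$ by $C(\langle\hat H_\chi\rangle+CL)$. The same holds with $\hat H$ in place of $\hat H_\chi$.

Now take a ground state of $\hat H_\chi$. Its energy is at most $E_M\le CL$, so $\int e_{\rm kin}\le CL$. Stationarity under the flow of a periodic vector field $b(x)$ gives the virial identity

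$$2\int b'e_{\rm kin}=\frac14\int b'''n_1+\int\big[b'e^\chi-b\,(e^\chi)'\big]n_2 .$$

Choose $b'=\chi-L^{-1}\int\chi$ and $b(0)=0$, so that $b$ is bounded. Since $|\chi'|,|\chi''|\le C\chi$, we obtain

$$\int\chi\,e_{\rm kin}\le C+C\int\chi\,(n_1+n_2).$$

Summing Eq. (C1) with the weight $\chi$ and a small $\varepsilon$ shows that both sides are bounded. In this state, therefore,

$$\langle\hat H_\chi\rangle=\langle\hat H\rangle-\int(e^\chi-1)\,n_2\ge E_M-C,$$

which is the bound used in Sec. III C.
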